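# On complex conjugation and the transcendence of $U_p$-eigenvalues in classical $p$-adic families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hida proved transcendence results for Hecke operators on ordinary families for $\mathrm{GL}_2$. We study the operators at $p$ for reductive groups of any rank, in families of any finite slope. We show that on a family of tempered cusp forms, every $U_p$-direction in which the weight moves contributes an algebraically independent function over the field generated by all prime-to-$p$ Hecke eigenvalues. For polarizable families on $\mathrm{GL}_N$ this is unconditional. For these families we also show that diamond operators can create a relation only if a fixed CM field meets almost all of the classical Hecke fields in a non-real subfield. The proofs use complex conjugation to grade the ring of Hecke eigenvalues.

## 1. Introduction

The Hecke eigenvalues in a $p$-adic family of automorphic forms carry two structures:

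1. they are $p$-adic analytic functions of the weight;
2. at classical points they are complex numbers, constrained by unitarity and by the Ramanujan property.

Complex conjugation is not $p$-adically continuous, so the two structures are not compatible. In this paper we measure that incompatibility, and use it to rule out algebraic relations between Hecke eigenvalues.

### 1.1. Hecke fields of families

Let $\mathscr C$ be an irreducible classical family in the eigenvariety of a reductive group $G$ (see e.g. [CM98, Che04, Urb11, Han17]). The prime-to-$p$ Hecke operators, the diamond operators and the normalised $U_p$-operators all define functions on $\mathscr C$.

**Question.** *Which algebraic relations tie the $U_p$-eigenvalues to each other, to the prime-to-$p$ eigenvalues, and to the weight?*

Analytic relations certainly exist. In a Hida family, $U_p$ is an eigenvalue of a Frobenius element at $p$. By Chebotarev, it is therefore integral over the *closure* of the algebra generated by the prime-to-$p$ operators. The question asks what survives without taking closures.

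### 1.2. Previous work on Hecke fields

The closest results are due to Hida, and concern ordinary families for $\mathrm{GL}_2$. For non-CM families, he studied the growth of the Hecke fields of classical members [Hid11a, Hid14b] and the non-constancy of the adjoint $\mathcal L$-invariant [Hid11b]. In [Hid14a] he proved transcendence of Hecke operators over the ring generated by the diamond operators. His method varies the nebentypus and studies Weil numbers over $\mathbf Q(\mu_{p^\infty})$. It thus needs a family over a whole component of weight space. We will instead vary the weight at fixed level, in an arbitrarily small neighbourhood.

We use the principle that $\lambda\mapsto p^{\lambda}$ cannot be interpolated. Barrera Salazar–Graham–Williams [BGW, §5] apply this to identities between normalised Hecke eigenvalues, in order to bound the dimension of symplectic families. Related rigidity arguments appear in [BC09, Ch. 4] and [CH26]. In [BGW] the identities come from functoriality. Here they come from conjugating an arbitrary polynomial relation.

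### 1.3. Philosophy on algebraic relations

Consider a Hida family $\{f_k\}$ of trivial character, with $U_p$-eigenvalue $\alpha(k)$, and suppose that $\sum_j b_j(k)\alpha(k)^j=0$, where the $b_j$ are rational polynomials in the $a_\ell(f_k)$. Complex conjugation fixes $b_j(k)$ and exchanges the two $p$-refinements of $f_k$. Hence
$$\sum_j p^{(k-1)j}\,b_j(k)\,\alpha(k)^{-j}=0.$$
As $k$ grows, these terms have very different $p$-adic sizes, so they cannot cancel. Thus every $b_j$ vanishes. In general, the Hecke eigenvalues are graded by the power of $p$ that conjugation introduces, and all relations must be homogeneous.

### 1.4. Our results on $U_p$-eigenvalues

Let $G/\mathbf Q$ be connected, reductive and quasi-split at $p$. Classical families are defined precisely in Definition 4.1.

The normalised $U_p$-eigenvalues on $\mathscr C$ are functions $\alpha_\mu$, indexed by a lattice $Y$ of cocharacters. Let $Y_0\subset Y$ consist of the cocharacters whose pairing with the weight is constant on $\mathscr C$, after removing norm twists (Definition 4.2). Set $r=\operatorname{rank}(Y/Y_0)$. Let $\mathcal K$ be the field generated over $\mathbf C_p$ by:

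- all of the unramified prime-to-$p$ Hecke eigenvalues;
- the linear coordinates of the weight;
- the $\alpha_\mu$ with $\mu\in Y_0$.

**Theorem A.** *Let $\mathscr C$ be a classical family whose classical members are essentially tempered at $p$, and let $\mu_1,\dots,\mu_r\in Y$ lift a basis of $Y/Y_0$. Then $\alpha_{\mu_1},\dots,\alpha_{\mu_r}$ are algebraically independent over $\mathcal K$. This remains true after adjoining to $\mathcal K$ all exponential functions of the weight with rational bases.*

There is no condition on the prime $p$, the slope or the residual representation. The temperedness hypothesis is known for polarizable regular algebraic cuspidal representations of $\mathrm{GL}_N$ over totally real or CM fields [Car12, BLGGT14].

If $G$ is semisimple and $\mathscr C$ varies in all weight directions, then $Y_0=0$. In that case the $\alpha_\mu$, for $\mu$ in a basis of $Y$, satisfy no relation at all over $\mathcal K$.

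**Corollary B.** *In Theorem A, suppose that $G$ is split at $p$, and let $\mu\notin Y_0$. Then $\alpha_\mu$ is not an algebraic function of the standard coordinates on weight space.*

Theorem A cannot hold over the field generated by *all* exponential functions, since on a CM Hida family $U_p$ is itself an exponential. We show that any such failure forces a fixed CM field to appear. Write $E_n$ for the field generated by the Hecke eigenvalues, including those at $p$, of the classical member indexed by $n$.

**Theorem C.** *Let $\mathscr C$ be a classical family of polarizable representations of $\mathrm{GL}_N$ over a totally real or CM field.*

1. *Let $k\subset\mathbf C_p$ be a field with no CM subfield. Then $\alpha_{\mu_1},\dots,\alpha_{\mu_r}$ are algebraically independent over the field generated by $\mathcal K$ and all exponentials with bases in $k$.*
2. *Suppose they are dependent over the field generated by $\mathcal K$ and all diamond operators. Then there is a CM field $M$ such that $E_n\cap M$ is a CM field for all $n$ outside a set of density zero.*

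Two questions are left open. We prove nothing about relations among the prime-to-$p$ eigenvalues themselves. We also do not show that the conclusion of Theorem C(2) forces $\mathscr C$ to be automorphically induced.

## Set-up and notation

Fix an isomorphism $\mathbf C\cong\mathbf C_p$, and identify these fields. Then $\mathbf C_p$ carries both the valuation $v_p$ and a complex conjugation $c:z\mapsto\bar z$. For a prime $\ell$ and $s\in\mathbf Q$, the symbol $\ell^s$ denotes the positive real power. Thus $v_p(p^s)=s$, and $\ell^s$ is a $p$-adic unit if $\ell\neq p$.

Fix $d\geq1$, and let $\mathcal O=\mathbf C_p\langle x_1,\dots,x_d\rangle$ be the Tate algebra. Let $\gamma\in\mathbf C_p^d$ satisfy $v_p(\gamma_i-1)>1/(p-1)$ for all $i$. The *exponential with bases $\gamma$* is the element $e_\gamma\in\mathcal O$ with $e_\gamma(n)=\prod_i\gamma_i^{n_i}$ for $n\in\mathbf Z^d$.

# Part I. Weights of analytic functions

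## 2. Obstructions to interpolation

### 2.1. Thick sets

**Definition 2.1.** A set $\mathcal N\subset\mathbf Z^d$ is *thick* if its upper density
$$\limsup_{R\to\infty}\ (2R)^{-d}\,\#\big(\mathcal N\cap[-R,R]^d\big)$$
is positive. Otherwise it is *thin*.

A finite union of thin sets is thin. If $U\subset\mathbf Z_p^d$ is compact and open, then $U\cap\mathbf Z^d$ has density equal to the Haar measure of $U$.

**Lemma 2.2.** *Let $f_1,\dots,f_s\in\mathcal O$ be non-zero, and let $\mathcal N$ be thick. For $A$ large, the compact open set*
$$U_A=\{x\in\mathbf Z_p^d:\ -A\leq v_p(f_j(x))\leq A\text{ for all }j\}$$
*meets $\mathcal N$ in a thick set. In particular, an element of $\mathcal O$ vanishing on a thick set is zero.*

*Proof.* The zero set of $f_j$ in $\mathbf Z_p^d$ has measure zero. For $d=1$ this is Strassmann's theorem, and the general case follows by induction and Fubini. The sets $U_A$ therefore increase to a set of measure one. Choose $A$ so that the complement of $U_A$ has measure less than the upper density of $\mathcal N$. ∎

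### 2.2. Powers of $p$

**Definition 2.3.** A function $g:\mathbf Z^d\to\mathbf C_p$ is *piecewise analytic* if there is an $m\geq1$ such that, for every $a\in\mathbf Z^d$, the function $x\mapsto g(a+mx)$ is given by an element of $\mathcal O$.

We may replace $m$ by any multiple, so these functions form a ring containing $\mathcal O$. Every $p$-adic unit has a positive power arbitrarily close to $1$. Hence every homomorphism $\mathbf Z^d\to\mathcal O_{\mathbf C_p}^\times$ is piecewise analytic.

By a *linear form* we mean a homomorphism $\mathbf Z^d\to\mathbf Q$. The following is a many-term version of the principle used in [BGW, §5].

**Proposition 2.4.** *Let $g_1,\dots,g_s$ be piecewise analytic, and let $L_1,\dots,L_s$ be distinct linear forms. Suppose that*
$$\sum_{j=1}^s p^{L_j(n)}g_j(n)=0$$
*for all $n$ in a thick set $\mathcal N$. Then there is a thick subset of $\mathcal N$ on which every $g_j$ vanishes.*

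*Proof.* Choose one $m$ that works for every $g_j$. Then choose $a$ such that $\mathcal N'=\{x:a+mx\in\mathcal N\}$ is thick. Put $f_j(x)=p^{L_j(a)}g_j(a+mx)\in\mathcal O$, so that
$$\sum_j p^{mL_j(x)}f_j(x)=0\qquad(x\in\mathcal N').\tag{2.1}$$
It suffices to show that every $f_j$ is zero. Suppose not, and discard the terms with $f_j=0$.

By Lemma 2.2, the set $\mathcal N'\cap U_A$ is thick for some $A$. For $i\neq j$, the slab $\{x:|mL_i(x)-mL_j(x)|\leq2A\}$ has $O(R^{d-1})$ integer points in $[-R,R]^d$, so it is thin. We may thus choose $x\in\mathcal N'\cap U_A$ outside all of these slabs.

For this $x$, the terms of (2.1) are non-zero and have pairwise distinct valuations. Their sum is then non-zero, a contradiction. ∎

## 3. The weight grading

Fix a thick set $\mathcal N$ and, for each $n\in\mathcal N$, a field automorphism $\sigma_n$ of $\mathbf C_p$. No continuity is assumed.

**Definition 3.1.** Let $L$ be a linear form. We say $f\in\mathcal O$ has *$\sigma$-weight $L$* if there is a piecewise analytic $g$ such that
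$$\sigma_n(f(n))=p^{L(n)}g(n)\qquad\text{for all }n\in\mathcal N.$$
Write $\mathcal O(L)$ for the set of such $f$.

Each $\mathcal O(L)$ is an additive group, and $\mathcal O(L)\,\mathcal O(L')\subset\mathcal O(L+L')$. In particular, $\mathcal O(0)$ is a ring. It contains the $x_i$, and every constant $b$ for which $\sigma_n(b)$ is independent of $n$.

**Proposition 3.2.** *The sum of the subgroups $\mathcal O(L)\subset\mathcal O$ is direct.*

*Proof.* Suppose that $\sum_jf_j=0$, where $f_j\in\mathcal O(L_j)$ and the $L_j$ are distinct. Evaluate at $n\in\mathcal N$ and apply $\sigma_n$. This gives $\sum_jp^{L_j(n)}g_j(n)=0$, with each $g_j$ piecewise analytic.

By Proposition 2.4, all of the $g_j$ vanish on a thick subset of $\mathcal N$. As $\sigma_n$ is injective, the $f_j$ vanish there too. Hence $f_j=0$ by Lemma 2.2. ∎

**Corollary 3.3.** *Let $f_1,\dots,f_r\in\mathcal O$ be non-zero, with linearly independent $\sigma$-weights $L_1,\dots,L_r$. Then they are algebraically independent over $\operatorname{Frac}\mathcal O(0)$.*

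*Proof.* Suppose that $\sum_mb_mf_1^{m_1}\cdots f_r^{m_r}=0$, with $b_m\in\mathcal O(0)$. The term indexed by $m$ has $\sigma$-weight $\sum_im_iL_i$, and these weights are distinct. By Proposition 3.2 each term vanishes. Since $\mathcal O$ is a domain, every $b_m$ is zero. ∎

# Part II. Transcendence in classical families

## 4. Classical families

### 4.1. Refinements and normalised eigenvalues

Choose $S\subset T\subset B\subset G_{\mathbf Q_p}$, where $S$ is a maximal split torus, $T$ is its centraliser and $B$ is a Borel subgroup. Let $X=X^*(T_{\mathbf C_p})$ and $Y=X_*(S)$. Let $\rho$ be half the sum of the positive absolute roots.

Fix a compact open subgroup $K=\prod_\ell K_\ell\subset G(\mathbf A_f)$, hyperspecial outside a finite set $\Sigma\ni p$. Let $\mathcal H$ be the ring generated by the operators $T_g=[K_\ell gK_\ell]$, for $\ell\notin\Sigma$ and $g\in G(\mathbf Q_\ell)$.

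Let $\pi$ be a cuspidal automorphic representation of $G(\mathbf A)$ with $\pi^K\neq0$, and write $a_\pi:\mathcal H\to\mathbf C$ for its eigensystem. We say $\pi$ has *weight* $\lambda\in X$ if it is cohomological with coefficients in $V_\lambda^\vee$.

A *refinement* of $\pi$ is a character $\theta$ of $T(\mathbf Q_p)$ occurring in the normalised Jacquet module of $\pi_p$. Its normalised $U_p$-eigenvalues are
$$\alpha_\mu(\pi,\theta)=p^{\langle\lambda+\rho,\mu\rangle}\,\theta(\mu(p)),\qquad\mu\in Y.$$

Let $A_G$ be the maximal $\mathbf Q$-split central torus of $G$. There is a unique $\xi_\lambda\in\operatorname{Hom}_{\mathbf Q}(G,\mathbf G_m)\otimes\mathbf Q$ that agrees with $\lambda$ on $A_G$, and it depends linearly on $\lambda$. Put $\lambda^\circ=\lambda-\xi_\lambda$.

The group $A_G(\mathbf R)^\circ$ acts on $\pi$ through $\lambda$. Hence $\pi^u=\pi\otimes|\xi_\lambda|^{-1}$ is unitary. We write $\theta^u=\theta\,|\xi_\lambda|_p^{-1}$ for the corresponding refinement.

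### 4.2. Families

**Definition 4.1.** A $d$-dimensional *classical family* $\mathscr C$ consists of:

- an injective affine map $\lambda:\mathbf Z^d\to X$, written $\lambda(n)=\lambda_0+\sum_in_i\lambda_i$;
- a domain $R$ containing $\mathcal O$ and finite over it;
- a ring map $a:\mathcal H\to R$, and a homomorphism $Y\to R^\times$, $\mu\mapsto\alpha_\mu$;
- a thick set $\mathcal N\subset\mathbf Z^d$ and, for each $n\in\mathcal N$, a point $z_n\in\operatorname{Sp}(R)$ above $n$.

We require that $a$ and the $\alpha_\mu$ specialise at $z_n$ to the eigenvalues of a refined cuspidal representation $(\pi_n,\theta_n)$, of weight $\lambda(n)$ and with $\pi_n^K\neq0$.

This definition does not depend on a particular construction of the eigenvariety. In the usual examples, $R$ is a local piece of a family over a linear space of weights. Slopes are bounded on such a piece, so a control theorem gives classical points for all $n$ in a translate of an open cone. Such a set is thick.

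Let $t$ lie in the maximal compact subgroup of $T(\mathbf Q_p)$. The diamond operator at $t$ has eigenvalue $\lambda(n)(t)$, up to a root of unity of bounded order. Some power of it is therefore a constant multiple of an exponential.

**Definition 4.2.** For $\mu\in Y$, define the linear form
$$L_\mu(n)=2\sum_{i=1}^dn_i\langle\lambda_i^\circ,\mu\rangle.$$
Let $Y_0=\{\mu\in Y:L_\mu=0\}$. Let $\mathcal K\subset\operatorname{Frac}(R)$ be the field generated by $\mathbf C_p$, $a(\mathcal H)$, the $x_i$, and the $\alpha_\mu$ with $\mu\in Y_0$.

The quotient $Y/Y_0$ is free. If $\mu_1,\dots,\mu_r$ lift a basis of it, then $L_{\mu_1},\dots,L_{\mu_r}$ are linearly independent.

**Lemma 4.3.** *Let $\mathscr C$ be a classical family. There are $b\in\mathbf Z^d$, $j\geq0$ and an injection $R\hookrightarrow\mathcal O$, sending $x$ to $b+p^jx$, that make $\mathcal O$ into a classical family whose classical points are among the $z_n$.*

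*Proof.* As we are in characteristic zero, $R/\mathcal O$ is étale away from the zeros of some non-zero $D\in\mathcal O$. By Lemma 2.2, there is a compact open $U\subset\mathbf Z_p^d$, free of zeros of $D$, such that $U\cap\mathcal N$ is thick.

The cover $\operatorname{Sp}(R)\to\operatorname{Sp}(\mathcal O)$ splits over a small polydisc about each point of $U$. We may take these polydiscs to have integral centres and radii in $p^{-\mathbf Z_{\geq0}}$, and finitely many of them cover $U$. Hence one section, over one polydisc, passes through $z_n$ for a thick set of $n$.

This section is an open immersion and $R$ is a domain, so restriction along it is injective. Rescaling the polydisc gives the claim. ∎

This operation does not change $Y_0$, and it sends $e_\gamma$ to a constant multiple of $e_{\gamma^{p^j}}$. In the proofs below we may therefore assume that $R=\mathcal O$.

## 5. Conjugating Hecke eigenvalues

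Let $\mathscr C$ be a classical family with $R=\mathcal O$.

### 5.1. Away from $p$

**Lemma 5.1.** *For every $h\in\mathcal H$, the function $n\mapsto\overline{a(h)(n)}$ agrees on $\mathcal N$ with a piecewise analytic function.*

*Proof.* It is enough to treat $h=T_g$, with $g\in G(\mathbf Q_\ell)$. On the unitary representation $\pi_n^u$, the adjoint of $T_g$ is $T_{g^{-1}}$. Twisting back to $\pi_n$, we obtain
$$\overline{a(T_g)(n)}=|\xi_{\lambda(n)}(g)|_\ell^{2}\cdot a(T_{g^{-1}})(n).$$
The second factor lies in $\mathcal O$. The first is a constant multiple of a homomorphism $\mathbf Z^d\to\ell^{\mathbf Q}$. As $\ell\neq p$, this homomorphism takes values in the $p$-adic units, so it is piecewise analytic. ∎

### 5.2. At $p$

**Lemma 5.2.** *Suppose that $\pi^u_{n,p}$ is tempered for all $n\in\mathcal N$. Then the complex absolute value $|\theta_n^u|$ ranges over a finite set of characters.*

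*Proof.* The representation $\pi^u_{n,p}$ is a summand of the parabolic induction of a square-integrable representation $\tau_n$ of a standard Levi subgroup. Since $\pi_{n,p}^{K_p}\neq0$, the representation $\tau_n$ has a non-zero vector fixed by a compact open subgroup depending only on $K_p$ and the Levi.

By a theorem of Harish-Chandra [Wal03, Thm. VIII.1.2], there are only finitely many square-integrable representations with such a vector, up to unitary unramified twist. The character $\theta_n^u$ is Weyl-conjugate to a character in the cuspidal support of $\tau_n$. A unitary twist does not change its absolute value. ∎

**Lemma 5.3.** *Under the same hypothesis, we may replace $\mathcal N$ by a thick subset so that, for each $\mu\in Y$, there is a constant $C_\mu$ with*
$$\overline{\alpha_\mu(n)}=p^{L_\mu(n)}\cdot C_\mu\,\alpha_\mu(n)^{-1}\qquad(n\in\mathcal N).$$

*Proof.* By Lemma 5.2, we may assume that $|\theta_n^u|$ is independent of $n$. Since $|\xi_\lambda(\mu(p))|_p=p^{-\langle\xi_\lambda,\mu\rangle}$, we have
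$$\alpha_\mu(n)=p^{\langle\lambda(n)^\circ+\rho,\mu\rangle}\,\theta_n^u(\mu(p)).$$
Multiplying by the complex conjugate gives the result, with
$$C_\mu=p^{2\langle\lambda_0^\circ+\rho,\mu\rangle}\,|\theta_n^u(\mu(p))|^2.\qquad∎$$

Recall that $E_n$ is the field generated over $\mathbf Q$ by the values $a(h)(n)$ and $\alpha_\mu(n)$.

**Proposition 5.4.** *Take $\mathcal N$ as in Lemma 5.3, and let $\sigma_n$ be automorphisms of $\mathbf C_p$ with $\sigma_n|_{E_n}=c|_{E_n}$. Then $a(\mathcal H)\subset\mathcal O(0)$, and $\alpha_\mu\in\mathcal O(L_\mu)$ for all $\mu\in Y$.*

*Proof.* This follows from Lemmas 5.1 and 5.3, since $\alpha_\mu^{-1}\in\mathcal O$. ∎

## 6. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* By Lemma 4.3, assume that $R=\mathcal O$. Take $\mathcal N$ as in Lemma 5.3, and set $\sigma_n=c$ for every $n$.

Then $\mathcal O(0)$ contains $\mathbf C_p$, the $x_i$, and every exponential with rational bases. By Proposition 5.4, it also contains $a(\mathcal H)$ and the $\alpha_\mu$ with $\mu\in Y_0$. So $\operatorname{Frac}\mathcal O(0)$ contains the base field in the theorem.

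By Proposition 5.4 again, the units $\alpha_{\mu_1},\dots,\alpha_{\mu_r}$ have the linearly independent $\sigma$-weights $L_{\mu_1},\dots,L_{\mu_r}$. We conclude by Corollary 3.3. ∎

*Proof of Corollary B.* Let $u=1+p$ if $p$ is odd, and $u=5$ if $p=2$. The standard coordinates of a weight $\kappa$ are $\kappa(\nu(u))-1$, for $\nu$ in a basis of $Y$. On $\mathscr C$, each $\kappa(\nu(u))$ is a constant multiple of an exponential with rational bases.

If $\mu\notin Y_0$, then $\alpha_\mu$ is an element of $\mathcal K^\times$ times a non-trivial Laurent monomial in the $\alpha_{\mu_i}$. Now apply Theorem A. ∎

**Remark 6.1.** Temperedness was used only in Lemma 5.2. Theorem A therefore holds whenever $|\theta_n^u|$ is constant on a thick set.

## 7. Arbitrary diamond operators

Now let $G=\operatorname{Res}_{F/\mathbf Q}\mathrm{GL}_N$, with $F$ totally real or CM. Suppose that each $\pi_n$ is polarizable in the sense of [BLGGT14]. We will let $\sigma_n$ vary with $n$.

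### 7.1. Weil numbers

Let $\mathbf Q^{\mathrm{cm}}$ be the compositum of all CM fields. It is Galois over $\mathbf Q$, and it contains all Weil numbers, roots of unity and square roots of primes.

We use the following case of [BLGGT14, Thm. 2.1.1], which rests on [Car12]. If $\pi$ is regular algebraic, cuspidal and polarizable, then at every finite place $v$ the Weil–Deligne representation $\operatorname{rec}(\pi_v\otimes|\det|^{(1-N)/2})$ is pure. In particular, $\pi_v$ is essentially tempered, and the Frobenius eigenvalues are Weil numbers.

It follows that Lemma 5.3 applies to $\mathscr C$. The numbers $a(h)(n)$ and $\alpha_\mu(n)$ are Laurent polynomials in such Frobenius eigenvalues, with coefficients in $\mathbf Q^{\mathrm{cm}}$. Hence $E_n\subset\mathbf Q^{\mathrm{cm}}$.

### 7.2. Choosing the automorphisms

**Lemma 7.1.** *Let $k_1\subset k_2$ be finitely generated subfields of $\mathbf C_p$, and let $M$ be the Galois closure of the number field $k_1\cap\mathbf Q^{\mathrm{cm}}$. Suppose that $E_n\cap M$ is totally real for all $n\in\mathcal N$. After passing to a thick subset of $\mathcal N$, there are automorphisms $\sigma_n$ of $\mathbf C_p$ such that:*

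- *(a) $\sigma_n$ agrees with $c$ on $E_n$;*
- *(b) $\sigma_n$ is the identity on $k_1$;*
- *(c) $\sigma_n|_{k_2}$ is independent of $n$.*

*Proof.* We use the following fact from Galois theory three times.

$(*)$ If $\Omega/\mathbf Q$ is Galois and $k'\subset\mathbf C_p$ is any subfield, then every automorphism of $\Omega$ fixing $\Omega\cap k'$ extends to an automorphism of $\mathbf C_p$ fixing $k'$.

First apply $(*)$ to $c|_M$, with $k'=E_n$. This gives an automorphism $\tau_n$ that fixes $E_n$ and agrees with $c$ on $M$. Then $c\tau_n$ agrees with $c$ on $E_n$, and fixes $M$.

Next apply $(*)$ to $c\tau_n|_{\mathbf Q^{\mathrm{cm}}}$, with $k'=k_1$. This gives an automorphism $\sigma_n'$ satisfying (a) and (b).

The field $k_2\cap\mathbf Q^{\mathrm{cm}}$ is a number field. After passing to a thick subset, the restriction of $\sigma_n'$ to it is therefore independent of $n$. Fix $n_0$ in this subset, and apply $(*)$ to $(\sigma'_{n_0})^{-1}\sigma'_n|_{\mathbf Q^{\mathrm{cm}}}$, with $k'=k_2$. Call the extension $\upsilon_n$.

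The automorphism $\sigma_n=\sigma'_{n_0}\upsilon_n$ agrees with $\sigma_n'$ on $\mathbf Q^{\mathrm{cm}}$, and with $\sigma'_{n_0}$ on $k_2$. It thus satisfies (a), (b) and (c). ∎

**Proposition 7.2.** *Let $e_1,\dots,e_s$ be exponentials, and let $k_1$ be the field generated by their bases. Let $M$ be the Galois closure of $k_1\cap\mathbf Q^{\mathrm{cm}}$. Suppose that $E_n\cap M$ is totally real for a thick set of $n\in\mathcal N$. Then $\alpha_{\mu_1},\dots,\alpha_{\mu_r}$ are algebraically independent over $\mathcal K(e_1,\dots,e_s)$.*

*Proof.* Replace $\mathcal N$ by the given thick set, and then apply Lemmas 4.3 and 5.3. Up to constant factors, the $e_i$ are still exponentials with bases in $k_1$.

Suppose that $\sum_mb_m\alpha_{\mu_1}^{m_1}\cdots\alpha_{\mu_r}^{m_r}=0$. After clearing denominators, each $b_m$ is a polynomial over $\mathbf C_p$ in the $a(h)$, the $x_i$, the $e_i$, and the $\alpha_\mu$ with $\mu\in Y_0$. Let $k_2$ be the field generated over $k_1$ by the finitely many coefficients that occur, and take $\sigma_n$ from Lemma 7.1.

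These coefficients lie in $\mathcal O(0)$ by (c), and the $e_i$ lie in $\mathcal O(0)$ by (b). By (a) and Proposition 5.4, we conclude that $b_m\in\mathcal O(0)$, and that $\alpha_{\mu_i}\in\mathcal O(L_{\mu_i})$. Corollary 3.3 now gives $b_m=0$ for all $m$. ∎

### 7.3. Proof of Theorem C

Any relation involves only finitely many exponentials. Let $M$ be the field attached to them in Proposition 7.2.

In (1), the field $M$ is totally real. The hypothesis of Proposition 7.2 then holds for all $n$, so there is no relation.

In (2), dependence over the diamond operators implies dependence over finitely many exponentials, by §4.2. By Proposition 7.2, the set of $n\in\mathcal N$ for which $E_n\cap M$ is totally real is thin. A number field inside $\mathbf Q^{\mathrm{cm}}$ is either totally real or CM. Hence $M$ is a CM field, and so is $E_n\cap M$ for every other $n\in\mathcal N$. ∎

## 8. Examples

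**Modular forms.** For a cuspidal Hida or Coleman family on $\mathrm{GL}_2/\mathbf Q$ we have $r=1$. So the $U_p$-eigenvalue is transcendental over the field generated by the weight $k$, the function $(1+p)^k$ and all the unramified $a_\ell$. Cuspidality is necessary, since $U_p=1$ on the ordinary Eisenstein family.

**CM families.** On a Hida family with CM by $M$, a power of the $U_p$-eigenvalue is a constant multiple of $\varpi^k$. Here $\varpi\in M$ generates a power of a prime above $p$. The restriction on $k$ in Theorem C(1) therefore cannot be removed.

**Hilbert modular forms.** If all the weights vary, then $r$ is the number of primes $\mathfrak p\mid p$, and the corresponding eigenvalues are algebraically independent over $\mathcal K$. In parallel weight we have $r=1$. One cannot then expect independence of all these eigenvalues: for a base-change family with $p$ totally split, they are all equal.

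**Symplectic families.** Consider the $(m+1)$-dimensional symplectic families for $\mathrm{GL}_{2m}$ constructed in [BDGJW]. The operator $U^\circ_{p,j}$ corresponds to the linear form $2(\lambda_1+\dots+\lambda_j)-j\mathsf w$, where now $\lambda_1,\dots,\lambda_{2m}$ are the entries of the weight and $\mathsf w$ is the purity weight. These forms are independent for $1\leq j\leq m$. Hence $U^\circ_{p,1},\dots,U^\circ_{p,m}$ are algebraically independent over $\mathcal K$.

On such a family $U^\circ_{p,2m}$ is constant, and $U^\circ_{p,2m-j}$ is a constant multiple of $U^\circ_{p,j}$ by [BGW, §5.1]. Theorem A shows that these identities generate all relations among the $U^\circ_{p,j}$ over $\mathcal K$.
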